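\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\nb}{\nabla}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\lz}{\mathfrak{z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\SF}{\operatorname{SF}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qqed}{\hfill$\square$\medskip}

\begin{document}

\title[An elementary comparison]{Symplectic Quantum Mechanics and
Chern-Simons Gauge Theory: an Elementary Comparison}
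\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeffrey matched the semiclassical Chern-Simons data of a mapping torus with
those of the symplectic action functional, and found the semiclassical
partition function of the latter. We give short proofs of these results.
One anticommutation relation yields both the determinant and the eta
invariant, without index theory, heat kernels or normal forms of symplectic
matrices. One block triangular matrix yields the Reidemeister torsion, at
reducible as well as irreducible connections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Chern-Simons gauge theory on a mapping torus}
Let $G$ be a compact, simple, simply connected Lie group. Witten's partition
function \cite{W} of a three-manifold is the formal integral of
$e^{2\pi ik\,CS(A)}$ over $G$-connections, where $k\in\ZZ$ and
$$CS(A)=\frac1{8\pi^2}\int\Tr\Bigl(A\,dA+\frac23A^3\Bigr).$$
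Here $-\Tr$ is the basic inner product on $\Lie(G)$. In the large $k$
approximation a flat connection is weighted by the square root $\tau^{1/2}$
of its Reidemeister torsion.

We consider an orientation preserving diffeomorphism $\beta$ of a closed
connected oriented surface $\Si$, with mapping torus
$$\Si_\beta=\Si\times\RR\,/\,(p,t+1)\sim(\beta(p),t).$$
It induces a symplectic map $f=\beta^*$ of the moduli space $\calm$ of flat
connections on $\Si$. Jeffrey \cite{J} compared Chern-Simons theory on
$\Si_\beta$ with a theory of paths in $\calm$, which she called
{\it symplectic quantum mechanics} (SQM).

\subsection{The symplectic action functional}
Let $f$ be a symplectic diffeomorphism of a manifold $(N^{2n},\om)$. Let
$\call$ be a Hermitian line bundle with a connection of curvature $-i\om$,
and let $\tilde f:f^*\call\to\call$ preserve the metric and connection. The
fields of SQM are the paths with $\gamma(t+1)=f\gamma(t)$. They define loops
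in
$$N_f=\RR\times N\,/\,(t,x)\sim(t+1,f(x)).$$
Parallel transport along $\gamma|_{[0,1]}$, followed by $\tilde f$, is
multiplication by a number $e^{iS(\gamma)}$. This defines the action $S$.

A {\it strip} is a smooth family $u(r,\cdot)$, $0\le r\le1$, of such paths.
We regard it as a cylinder in $N_f$, oriented by $dr\wedge dt$. By Stokes'
theorem $S$ changes across the strip by $\int_u\om$ modulo $2\pi$. So the
critical points of $S$ are the constant paths at the fixed points $x$ of
$f$, where $e^{iS(x)}=\Tr\tilde f_x$. We call $x$ {\it nondegenerate} if
$\det(1-df_x)\ne0$.

\subsection{Stationary phase approximation}
Choose a smooth family $J_t$ of compatible almost complex structures with
$J_{t+1}\,df=df\,J_t$. The Hessian of $S$ at $x$ is
$\int_0^1\om(\xi,\dot\xi)\,dt$. In the metrics $\om(\cdot,J_t\cdot)$ it is
represented by
$$D_x=-J_t\frac d{dt},\qquad\text{acting on }\xi:\RR\to T_xN
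\text{ with }\xi(t+1)=df_x\,\xi(t).$$
For a self-adjoint operator $D$ with nonzero eigenvalues $\la$ one sets, by
analytic continuation,
$$\log|\det D|=-\frac d{ds}\Big|_{s=0}\sum|\la|^{-s},\qquad
\eta(D)=\sum\operatorname{sign}(\la)\,|\la|^{-s}\Big|_{s=0},$$
except that $|\det D|=0$ if $D$ has a kernel. We put
$\bar\eta(D)=\frac12(\eta(D)+\dim\Ker D)$. If the fixed points are
nondegenerate and finite in number, the semiclassical partition function is
\begin{equation}\label{sc}
Z(N,k)=\sum_{f(x)=x}|\det D_x|^{-1/2}\,e^{ikS(x)}\,e^{i\pi\eta(D_x)/4}.
\end{equation}

\subsection{Summary of results}

\noindent{\bf Notation:}
\begin{enumerate}
\item For $\rho:\pi_1\Si\to G$, the stabilizer is $G_\rho$, and
$H^i(\Si,\rho)$ is the cohomology with adjoint coefficients. If
$g\rho g^{-1}=\beta^*\rho$, then $\phi=\Ad(g^{-1})\beta^*$ acts on
$H^*(\Si,\rho)$. Its action on $H^1$ is the linearization of $f$, written
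$df_g$.

\item We let $\lz\subset\Lie(G_\rho)$ be the subspace fixed by $\Ad g$, and
$\lz^\perp$ its orthogonal complement in $\Lie(G_\rho)$. As in \cite{J},
$d\vol(g)$ is the Euclidean density on $\lz$ multiplied by the Jacobian
$\bigl|\det\bigl((1-\Ad g)|_{\lz^\perp}\bigr)\bigr|$ of conjugation.

\item The $J_t$ make $TN$ a Hermitian bundle over $N_f$. We fix a unitary
connection $\nb$ on it whose component along the $\RR$ factor is
$\partial_t-\frac12J\dot J$ (see \S\ref{s:hess}). We put
$c_1(\nb)=\frac i{2\pi}\Tr F_\nb$.

\item The spectral flow $\SF$ is the net number of eigenvalues passing from
$(-\infty,0)$ to $[0,\infty)$. For a strip $u$ between fixed points,
$\SF(u)$ is the spectral flow between their Hessians along $u$
(see \S\ref{s:diff}).
\end{enumerate}

The first theorem collects the comparison results of \cite[\S\S3--4]{J}.
Its last part is the formula announced in \cite[Proposition 5.6]{J2} and
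proved in \cite[Proposition 4.7]{J}.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] If $\tilde A=A(t)+\Phi(t)\,dt$ is a connection on $\Si_\beta$
with every $A(t)$ flat, and $\gamma$ is the path $[A(t)]$ in $\calm$, then
$e^{2\pi i\,CS(\tilde A)}=e^{iS(\gamma)}$.

\item[(b)] The restrictions to $\Si$ of the flat connections on $\Si_\beta$
are exactly the fixed points of $f$. If $g_0\rho g_0^{-1}=\beta^*\rho$, the
classes of flat connections restricting to $[\rho]$ form the quotient
$\calm_\rho=G_\rho g_0/G_\rho$ by conjugation. At each of them
$e^{2\pi i\,CS}=\Tr\tilde f$.

\item[(c)] If $g\in G_\rho g_0$ and $\det(1-df_g)\ne0$, then
$H^1(\Si_\beta)=\lz$ and
$$\tau^{1/2}=|\det(1-df_g)|^{-1/2}\,d\vol(g).$$
In particular, if this hypothesis holds for almost all $g$, then
$$\int_{\calm_\rho}\tau^{1/2}
=\int_{G_\rho g_0/G_\rho}\frac{d\vol(g)}{|\det(1-df_g)|^{1/2}}.$$
\end{enumerate}
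\end{theorem}

The hypothesis of (c) is the sense in which ``isolated fixed point'' is used
in \cite{J}. The second theorem is the semiclassical formula of
\cite[\S\S2, 5]{J}.

\begin{theorem}\label{sqm}
\begin{enumerate}
\item[(a)] At a nondegenerate fixed point, $|\det D_x|=|\det(1-df_x)|$.

\item[(b)] If $u$ is a strip from a fixed point $x_-$ to a fixed point
$x_+$, degenerate or not, then
$$\bar\eta(D_{x_+})-\bar\eta(D_{x_-})=\SF(u)+2\int_uc_1(\nb).$$

\item[(c)] Suppose that $N$ is simply connected, that the fixed points are
nondegenerate and finite in number, and that $c_1(TN)$ is represented by an
$f$-invariant form $\alpha$. Choose strips $u_x$ from one fixed point $x_0$
to each fixed point $x$. When the counterterm (\ref{counter}) is added to
the eta invariants, (\ref{sc}) becomes
$$i^\mu e^{ikS(x_0)}\sum_{f(x)=x}\frac{i^{\SF(u_x)}}{|\det(1-df_x)|^{1/2}}
\exp\Bigl\{2\pi i\int_{u_x}\Bigl(\frac{k\om}{2\pi}+\frac\alpha2\Bigr)\Bigr\}
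$$
for an integer $\mu$.
\end{enumerate}
\end{theorem}

Together these give the agreement of the two theories. Over a nondegenerate
fixed point $x=[\rho]$ with $G_\rho=Z(G)$ there are $|Z(G)|$ flat
connections, and each satisfies
$$\tau^{1/2}\,e^{2\pi ik\,CS}=|\det D_x|^{-1/2}\,e^{ikS(x)}.$$
At a reducible point the same holds with the factor $d\vol(g)$ on the right,
the operator being formed from the linear symplectic map $df_g$.

Two limitations are shared with \cite{J}. The equality of the path integrals
themselves \cite[Proposition 3.3]{J} is labelled formal there, and neither
integral is defined. We prove its mathematical content, which is
Proposition \ref{actions} below. Also, the powers of $i$ arising from
spectral flow in the two theories are not compared; for $SO(3)$ bundles with
$w_2\neq0$ see \cite{DS}.

\subsection{Earlier proofs}
In \cite{J} the determinant is found case by case from the Cartan subgroups
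of $Sp(2n,\RR)$. Theorem \ref{sqm}(b) is derived there from the index
theorem of \cite{APS} and a theorem of Cheeger \cite[(A2.18)]{C}. The index
theorem is also the tool in the study of $J\,d/dt$ by Kim, Pansu and Wan
\cite{KPW}. The other standard route is the local variation formula for
$\eta$, which rests on heat kernel or symbol asymptotics. Determinants on a
circle are expressed through monodromy in the general theories of Forman
\cite{Fo} and of Burghelea, Friedlander and Kappeler \cite{BFK}.

We use none of these results. We keep Jeffrey's splitting of $D_x$ into
complex linear and antilinear parts, and observe that the antilinear part
moves an eigenvalue $\la$ by only $O(1/|\la|)$ (Lemma \ref{key}). The zeta
and eta series may then be compared {\it term by term at $s=0$} with those
of arithmetic progressions. This gives their analytic continuation, the
required case of Cheeger's theorem, and a convergent product for the
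determinant. The cancellation behind the lemma is familiar from Witten's
deformation and from adiabatic limits. We evaluate the product by
differentiating and inserting the Green's function, an idea taken from
\cite{Fo}.

The torsion of an acyclic mapping torus goes back to Milnor \cite{M2}. In
the presence of cohomology it has been computed from the behaviour of
torsion in the Mayer-Vietoris sequence \cite{J} or the Wang sequence
\cite[\S4.3]{BH}; the closest result after \cite{J} is that of Andersen and
Himpel \cite[\S5]{AH}. We read it from the definition, on the usual mapping
cone, and need no exact sequence. Parts (a) and (b) of Theorem \ref{main}
are standard computations \cite{RSW,F,DS,J}, included for completeness. For
the separate problem of the asymptotics of the quantum invariants of mapping
tori, see \cite{AH,Ch,I}.

We compute the determinant and eta invariant in \S\ref{s:sqm} and compare
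the actions in \S\ref{s:rel}. Flat connections and their torsion occupy
\S\ref{s:large}, and the regularization is carried out in \S\ref{s:reg}.

\section{Symplectic Quantum Mechanics}\label{s:sqm}

Three textbook facts will be used.
\begin{enumerate}
\item[(F1)] For $a>0$ the Hurwitz function
$\zeta(s,a)=\sum_{m\ge0}(m+a)^{-s}$ continues analytically to $s\ne1$, with
$\zeta(0,a)=\frac12-a$ and
$\partial_s\zeta(0,a)=\log(\Gamma(a)/\sqrt{2\pi})$ \cite[Chapter 13]{WW}.

\item[(F2)] If $D_0$ is self-adjoint with compact resolvent and $Q$ is
bounded and self-adjoint, then $D_0+\eps Q$ has an orthonormal eigenbasis
which, with its eigenvalues, depends analytically on $\eps\in\RR$
(Rellich; \cite[Theorem VII.3.9]{K}).

\item[(F3)] A trace class operator on $L^2[0,1]$ with continuous kernel has
trace equal to the integral of the kernel over the diagonal
\cite[Theorem 3.9]{S}. For matrix kernels this applies to each diagonal
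entry.
\end{enumerate}

\subsection{The Hessian and its complex linear part}\label{s:hess}
Fix a fixed point $x$. Differentiating $J^2=-1$ gives $J\dot J=-\dot JJ$,
and $J\dot J=-J^{-1}\dot J$ lies in the symplectic Lie algebra. Hence
$\nb_t=\frac d{dt}-\frac12J\dot J$ preserves both $J$ and $\om$, and
$\dot J$ is symmetric for the metric $\om(\cdot,J\cdot)$. Thus
\begin{equation}\label{split}
D_x=D_0+Q,\qquad D_0=-J\nb_t,\qquad Q=\tfrac12\dot J=Q^*,\qquad JQ+QJ=0 .
\end{equation}

The operator $D_0$ can be solved for any unitary connection over $\RR/\ZZ$.
Let the holonomy have eigenvalues $e^{-2\pi ia_p}$, $1\le p\le n$. Transport
a unitary eigenbasis around the circle and multiply its $p$-th vector by
$e^{2\pi ia_pt}$. In the resulting periodic frame $J$ is a constant matrix
and
$$D_0=-J\frac d{dt}+2\pi a,\qquad a=\operatorname{diag}(a_1,\dots,a_n).$$
We work in this frame. As a real operator $D_0$ has the eigenvalues
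$2\pi(a_p+m)$, $m\in\ZZ$, each counted twice. By (F1) and
$\Gamma(b)\Gamma(1-b)=\pi/\sin\pi b$, we have
\begin{align}
\bar\eta(D_0)&=\sum_p\bigl(1-2a_p+2\lfloor a_p\rfloor\bigr),\label{eta0}\\
|\det(D_0-z)|&=\prod_p4\sin^2(\pi a_p-z/2)\qquad(z\in\RR).\label{det0}
\end{align}

\subsection{Motion of the eigenvalues}
Put $D_\eps=D_0+\eps Q$ for $0\le\eps\le1$, so that $D_1=D_x$. Let
$\la_j(\eps)$ and $\psi_j(\eps)$ be the eigenvalues and eigenvectors given
by (F2).

\begin{lemma}\label{key}
We have $\la_j'=\langle Q\psi_j,\psi_j\rangle$, and $\la_j\la_j'$ is bounded
uniformly in $j$ and $\eps$.
\end{lemma}

\pf For the first claim, differentiate $D_\eps\psi_j=\la_j\psi_j$ and pair
with $\psi_j$. It follows that
$2\la_j\la_j'=\langle(D_\eps Q+QD_\eps)\psi_j,\psi_j\rangle$. Since
$JQ+QJ=0$, the first order terms cancel in
\begin{equation}\label{anti}
D_\eps Q+QD_\eps=-J\dot Q+2\pi(aQ+Qa)+2\eps Q^2,
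\end{equation}
so this operator is uniformly bounded. \qqed

Thus $\la_j(\eps)^2-\la_j(0)^2$ is bounded. If $|\la_j(0)|>L$ with $L$
large, then $\la_j(\eps)$ keeps its sign, and both $\la_j'(\eps)$ and
$\la_j(\eps)-\la_j(0)$ are $O(|\la_j(0)|^{-1})$. For $z$ in a given bounded
set, after increasing $L$,
\begin{equation}\label{ratio}
\frac{\la_j(\eps)-z}{\la_j(0)-z}=1+O\bigl(\la_j(0)^{-2}\bigr)
\qquad(|\la_j(0)|>L).
\end{equation}
For real $z$ the terms of the series
\begin{equation}\label{series}
\sum_{|\la_j(0)|>L}\bigl(|\la_j(1)-z|^{-s}-|\la_j(0)-z|^{-s}\bigr)
\end{equation}
are therefore $O(|\la_j(0)|^{-\operatorname{Re}s-2})$. So the series
converges absolutely for $\operatorname{Re}s>-1$, locally uniformly in $s$
and uniformly in $z$. The same holds with the signs of the eigenvalues
inserted. Consequently the zeta and eta functions of $D_1-z$ continue to
$s=0$, and their differences from those of $D_0-z$ may be evaluated and
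differentiated there term by term.

\subsection{Calculation of the determinant}
We now complexify, keeping $J$ as a real matrix. Let $Y(t)$ be the matrix
solution of $(D_\eps-z)Y=0$ with $Y(0)=1$, and let $M=M_\eps(z)=Y(1)$. Then
$1-M$ is invertible exactly when $z$ is not an eigenvalue. From
$\dot Y=-J(2\pi a+\eps Q-z)Y$ we obtain
\begin{equation}\label{varM}
\partial_\eps M=-M\int_0^1Y^{-1}JQY\,dt.
\end{equation}

\begin{lemma}\label{product}
If $z$ is not an eigenvalue of $D_0$, then
$$\prod_j\frac{\la_j(1)-z}{\la_j(0)-z}
=\frac{\det(1-M_1(z))}{\det(1-M_0(z))}.$$
\end{lemma}

\pf The product is continuous in $z$ by (\ref{ratio}), so we may assume
$z\notin\RR$. By variation of constants, $R=(D_\eps-z)^{-1}$ has the kernel
$$R(t,t')=Y(t)\bigl[(1-M)^{-1}M+\mathbf 1_{t'<t}\bigr]Y(t')^{-1}J .$$
In particular $R$ is Hilbert-Schmidt. Hence
$$QR+RQ=R\,(D_\eps Q+QD_\eps-2zQ)\,R$$
is of trace class, by (\ref{anti}). Its kernel is continuous, because the
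jump across the diagonal is $QJ+JQ=0$. We compute half its trace in two
ways, in the basis $\psi_j$ and by (F3):
$$\sum_j\frac{\la_j'}{\la_j-z}
=\int_0^1\Tr\bigl((1-M)^{-1}M\,Y^{-1}JQY\bigr)\,dt .$$
By (\ref{varM}) the right side is $\partial_\eps\log\det(1-M)$. The series
converges uniformly in $\eps$, since its terms are $O(\la_j(0)^{-2})$.
Integrate over $0\le\eps\le1$ and exponentiate. \qqed

\noindent{\bf Proof of Theorem \ref{sqm}(a):}
For real $z$ the matrix $M_0(z)$ rotates the $p$-th coordinate plane through
$z-2\pi a_p$. So (\ref{det0}) says that $|\det(D_0-z)|=\det(1-M_0(z))$. If
$z$ lies outside both spectra, termwise differentiation of (\ref{series})
shows that $|\det(D_1-z)|/|\det(D_0-z)|$ is the modulus of the product in
Lemma \ref{product}. Therefore
$$|\det(D_1-z)|=|\det(1-M_1(z))|.$$

The left side is continuous in $z$. Indeed the indices with
$|\la_j(0)|\le L$ contribute finitely many factors $|\la_j(1)-z|$, and the
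contribution of the others is continuous by (F1) and (\ref{series}). So the
identity holds at $z=0$, even if $D_0$ has a kernel.

Finally, the solutions of $D_x\xi=0$ on $\RR$ are the constant vectors of
$T_xN$, while our frame is multiplied by $df_x$ when $t$ increases by $1$.
Hence $M_1(0)$ is conjugate to $df_x^{-1}$. Since $\det df_x=1$, the result
follows. \qqed

\subsection{Calculation of the eta invariant}

\begin{prop}\label{eta}
Along the linear path $D_\eps$ we have
$$\bar\eta(D_x)-\bar\eta(D_0)=\SF(D_0,D_x).$$
\end{prop}

\pf Evaluate the difference of the eta series term by term at $s=0$. Since
$\frac12(\operatorname{sign}\la+\mathbf 1_{\la=0})
=\mathbf 1_{\la\ge0}-\frac12$, the left side equals the finite sum
$\sum_j(\mathbf 1_{\la_j(1)\ge0}-\mathbf 1_{\la_j(0)\ge0})$. This is the
spectral flow. \qqed

\begin{rem}
Two formulas of \cite[\S2]{J} for a nondegenerate $x$ follow at once.

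If $df_x=\exp E$ with $E\in\mathfrak{sp}(T_xN)$ and $J_t=e^{tE}Je^{-tE}$,
then $D_x=-J(\frac d{dt}+E)$ in the frame $e^{tE}$. We may therefore take
$4\pi\sum a_p=-\Tr_\RR JE$, and $\eta(D_x)\equiv\Tr_\RR(JE)/\pi\pmod 2$.

If $J_t$ is constant at $x$, then $Q=0$ and $df_x$ is unitary, with
eigenvalues $e^{2\pi ia_p}$, $0<a_p<1$. Then (\ref{eta0}) and (\ref{det0})
give the weight in the holomorphic Lefschetz formula:
$$|\det D_x|^{-1/2}e^{i\pi\eta(D_x)/4}
=\prod_p\frac{ie^{-i\pi a_p}}{2\sin\pi a_p}
=\frac1{\det_{\mathbb C}(1-df_x)}.$$
\end{rem}

\section{Relation between the two actions}\label{s:rel}

We recall the definition of $\call$ over $\calm$ \cite{RSW,F}. Give the
trivial line bundle over the space of connections on $\Si$ the connection
$d-i\theta$, where
$$\theta_A(b)=-\frac1{4\pi}\int_\Si\Tr(A\wedge b),\qquad \om=d\theta.$$
The gauge group acts on this bundle preserving the connection, and its
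orbits over flat connections are horizontal. The quotient over the flat
connections is $\call$. The lift $\tilde f$ is induced by
$(\beta^*A,z)\mapsto(A,z)$.

Where a stabilizer acts nontrivially on the fibre, $\call$ is understood as
an equivariant bundle. In that case $S$ is computed on paths of flat
connections, and $\Tr\tilde f$ refers to a given gauge transformation from
$A$ to $\beta^*A$.

A connection on $\Si_\beta$ has the form $\tilde A=A(t)+\Phi(t)\,dt$, with
$A(t+1)=\beta^*A(t)$ and $\Phi(t+1)=\beta^*\Phi(t)$.

\begin{prop}\label{actions}
We have
$$2\pi\,CS(\tilde A)=\frac1{2\pi}\int_0^1\!\!\int_\Si\Tr(\Phi F_A)\,dt
+\int_0^1\theta_A(\dot A)\,dt .$$
If every $A(t)$ is flat, then $e^{2\pi i\,CS(\tilde A)}=e^{iS(\gamma)}$.
\end{prop}

\pf The Chern-Simons form of $\tilde A$ is
$$\Tr\bigl(A\wedge d\Phi+\Phi\,dA+2\Phi A^2-A\wedge\dot A\bigr)\wedge dt .$$
Integration by parts on $\Si$ gives the formula. For flat $A(t)$ only the
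last integral remains. Parallel transport along $A(t)$ is multiplication by
$\exp i\int\theta_A(\dot A)\,dt$, and $\tilde f$ is the identity in the
trivialization, so this number is $e^{iS(\gamma)}$. \qqed

This proves Theorem \ref{main}(a). The formal argument of \cite{J} consists
in treating $\Phi$ in this formula as a Lagrange multiplier for $F_A=0$.

\section{The large {\it k} data of the mapping torus}\label{s:large}

\subsection{Flat connections and their action}
We prove Theorem \ref{main}(b). After an isotopy $\beta$ fixes a base point.
Then $\pi_1\Si_\beta$ is obtained from $\pi_1\Si$ by adjoining a generator
which conjugates $\sigma$ to $\beta_*\sigma$. Its representations are the
pairs $(\rho,g)$ with $g\rho g^{-1}=\beta^*\rho$, and such a $g$ exists
exactly when $f[\rho]=[\rho]$. Since $\rho$ and $\beta^*\rho$ have the same
image, they have the same stabilizer. So the possible $g$ form the coset
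$G_\rho g_0=g_0G_\rho$, and the remaining equivalence is conjugation by
$G_\rho$.

The curvature of $\tilde A$ is $F_A+dt\wedge(\dot A-d_A\Phi)$. If it
vanishes, then $A(t)=\chi_t^*A(0)$, where $\chi_0=1$ and
$\chi^{-1}\dot\chi=\Phi$. As gauge orbits are horizontal, parallel transport
along $A(t)$ is the action of $\chi_1$, which identifies $A(0)$ with
$\beta^*A(0)$. Proposition \ref{actions} now gives
$e^{2\pi i\,CS(\tilde A)}=\Tr\tilde f$. \qqed

\subsection{Reidemeister torsion}
In this subsection subscripted letters denote lists of vectors, and $[e:c]$
is the modulus of the determinant expressing a basis $e$ in terms of a basis
$c$.

Let $C$ be a finite-dimensional cochain complex with bases $c_i$. A system
of lists of cocycles $h_i$ represents a basis of cohomology exactly when
there are lists $b_i$ such that each $(db_{i-1},h_i,b_i)$ is a basis of
$C^i$. The torsion is then defined by
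\begin{equation}\label{tors}
\tau(C;h)=\prod_i\,[\,db_{i-1},h_i,b_i:c_i\,]^{(-1)^{i+1}}.
\end{equation}
For cellular cochains with adjoint coefficients, $c_i$ consists of
orthonormal bases on the cells. The torsion depends only on the classes of
the $h_i$ and is invariant under subdivision \cite{M1}. On a closed oriented
three-manifold, take $h_0$ orthonormal and take $h_3,h_2$ Poincar\'e dual to
$h_0,h_1$. As a function of $h_1$, the square root of (\ref{tors}) is then a
density on $H^1$. This density is $\tau^{1/2}$.

Fix $(\rho,g)$. In $H^i(\Si,\rho)$ choose a basis $v_i$ of $\Ker(\phi-1)$,
a completion $(v_i,w_i)$ to a basis, and a basis $q_i$ of a complement to
the image of $\phi-1$. Put
$$\delta_i=[\,(\phi-1)w_i,\,q_i:v_i,w_i\,].$$

\begin{lemma}\label{cone}
The space $H^i(\Si_\beta)$ has a basis $h_i$ consisting of classes which
restrict to $v_i$ on $\Si$, together with the classes $dt\wedge q_{i-1}$
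supported in $\Si\times(0,1)$. In these bases
$\tau(\Si_\beta;h)=\delta_0\delta_2/\delta_1$.
\end{lemma}

\pf Take a triangulation $K$ of $\Si$. After a small isotopy of $\beta$,
$K$ and $\beta(K)$ are in general position, so they have a common
subdivision $K'$. Let $C$ and $C'$ be the cochain complexes of $K$ and $K'$.
Decompose $\Si_\beta$ into the cells of $K'$ at $t=0$ and the products of
$(0,1)$ with the cells of $K$. Its cochain complex is
$$C'^{\,i}\oplus C^{i-1},\qquad d(x,y)=(dx,\;Tx-dy).$$
Here $T:C'\to C$ is the difference of the restrictions to the two ends of
the cylinder. It induces $\phi-1$ on cohomology.

Represent $v_i,w_i,q_i$ by cocycles in each complex, and choose bases
$$e'_i=(db'_{i-1},v_i,w_i,b'_i)\ \text{ of }C'^{\,i},\qquad
e_i=(db_{i-1},v_i,w_i,b_i)\ \text{ of }C^i.$$
Replacing the cell bases of $\Si_\beta$ by $(e'_i,e_{i-1})$ divides
(\ref{tors}) by the ratio $\tau(C';v,w)/\tau(C;v,w)$. This ratio is $1$,
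since $K'$ subdivides $K$.

Write $Tv_i=dy_i$, and consider the following vectors of degree $i$:
$$\begin{array}{r|l|l}
dB_{i-1}&(db'_{i-1},Tb'_{i-1})&(0,Tw_{i-1}),\ (0,-db_{i-2})\\
h_i&(v_i,y_i)&(0,q_{i-1})\\
B_i&(w_i,0),\ (b'_i,0)&(0,b_{i-1})
\end{array}$$
The last two rows define the cocycles $h_i$ and the lists $B_i$, and the
first row is computed from them. In the middle column the first components
form the basis $e'_i$. In the right column the first components vanish, and
the second components form a basis of $C^{i-1}$ with determinant
$\pm\delta_{i-1}$ relative to $e_{i-1}$.

So the matrix of $(dB_{i-1},h_i,B_i)$ is block triangular, with determinant
$\pm\delta_{i-1}\ne0$. Both assertions follow. \qqed

\noindent{\bf Proof of Theorem \ref{main}(c):}
By hypothesis $v_1$ and $q_1$ are empty, and $\delta_1=|\det(1-df_g)|$. On
$H^0(\Si,\rho)=\Lie(G_\rho)$ the map $\phi$ is the orthogonal transformation
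$\Ad g^{-1}$. Poincar\'e duality and the inner product identify
$H^2(\Si,\rho)$ with the same space, carrying the same map. Take
$v_0,q_0,v_2,q_2$ all equal to one orthonormal basis of $\lz$, and take
$w_0,w_2$ in $\lz^\perp$. Then
$$\delta_0=\delta_2=\bigl|\det\bigl((1-\Ad g)|_{\lz^\perp}\bigr)\bigr|.$$

Up to sign, the pairing of $dt\wedge q$ with a class on $\Si_\beta$ is the
pairing of $q$ with the restriction of that class to $\Si$. So $h_3,h_2$ are
dual to $h_0,h_1$ up to sign. By Lemma \ref{cone}, $\tau^{1/2}$ takes the
value $\delta_0\,\delta_1^{-1/2}$ on the orthonormal basis
$h_1=dt\wedge q_0$ of $H^1(\Si_\beta)=\lz$. This is the pointwise formula.

To integrate it, note that the conjugation orbit of $g$ in $G_\rho g_0$ has
tangent space $\lz^\perp$ (after right translation). On the principal
stratum of each component of $\calm_\rho$, the tangent space is therefore
$\lz$. The deformation $(\rho,e^{\eps y}g)$, $y\in\lz$, has class
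$\pm dt\wedge y$, so this identification agrees with the one above. The two
integrands are thus the same density. \qqed

\section{Regularization of the eta invariant}\label{s:reg}

\subsection{Differences of eta invariants}\label{s:diff}
Let $u$ be a strip from $x_-$ to $x_+$, and pull $TN$ and $\nb$ back to the
cylinder. On the circle with parameter $r$ consider $-J\nb_t+Q_r$, where
$Q_r$ is any continuous family of symmetric endomorphisms giving $D_{x_-}$
and $D_{x_+}$ at the ends. Such families form a convex set. By homotopy
invariance they all have the same spectral flow, which is $\SF(u)$.

\medskip
\noindent{\bf Proof of Theorem \ref{sqm}(b):}
We compute $\SF(u)$ in three stages. First shrink the term $Q$ of
(\ref{split}) to zero at $x_-$. Next cross the strip with the operators
$-J\nb_t$. Finally restore $Q$ at $x_+$. In the first and last stages the
change of $\bar\eta$ equals the spectral flow, by Proposition \ref{eta}.

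In the middle stage choose the numbers $a_p$ of \S\ref{s:hess} continuously
in $r$, and let $\Delta$ denote the change from $r=0$ to $r=1$. The spectral
flow is $2\sum\Delta\lfloor a_p\rfloor$. By (\ref{eta0}), $\Delta\bar\eta$
exceeds it by $-2\sum\Delta a_p$. The determinant line bundle has holonomy
$e^{-2\pi i\sum a_p}$ and curvature $-2\pi i\,c_1(\nb)$, so Stokes' theorem
gives $-\sum\Delta a_p=\int_uc_1(\nb)$. \qqed

\begin{rem}
Theorem 5.7 of \cite{J} is stated for $J\,d/dt=-D_x$, with zero modes
counted as in the index theorem. The spectral flow in that convention is
$-\SF(u)-\dim\Ker D_{x_-}$, and this substitution turns our formula into the
one given there.
\end{rem}

\subsection{The counterterm}
We prove Theorem \ref{sqm}(c), using the counterterm of \cite[\S5.2]{J}. The
invariant form $\alpha$ descends to $N_f$, and $c_1(\nb)-\alpha$ is exact on
the fibre $N$. The kernel of $H^2(N_f;\RR)\to H^2(N;\RR)$ is a quotient of
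$H^1(N;\RR)=0$. Hence
$$c_1(\nb)-\alpha=d\nu$$
for a real $1$-form $\nu$ on $N_f$. Let $\gamma_x$ be the loop in $N_f$
given by a fixed point $x$. By adding a multiple of $dt$ to $\nu$, we
arrange that $\exp2\pi i\int_{\gamma_{x_0}}\nu$ is the determinant of the
holonomy of $\nb$ around $\gamma_{x_0}$. Set
\begin{equation}\label{counter}
\eta^{\rm reg}(x)=\eta(D_x)-4\int_{\gamma_x}\nu .
\end{equation}

At $x_0$ we have $\int\nu\equiv-\sum a_p\pmod\ZZ$. So (\ref{eta0}) and
Proposition \ref{eta} show that $\mu=\frac12\eta^{\rm reg}(x_0)$ is an
integer. The operators $D_x$ have no kernel, and Theorem \ref{sqm}(b) with
Stokes' theorem gives
$$\tfrac12\eta^{\rm reg}(x)=\mu+\SF(u_x)+2\int_{u_x}\alpha .$$
Insert this in (\ref{sc}), together with Theorem \ref{sqm}(a) and
$S(x)=S(x_0)+\int_{u_x}\om$. The result is the stated formula. \qqed

\begin{rem}
With our signs $\alpha$ represents the first Chern class of the
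anticanonical bundle. In the moduli space case of \cite[\S5.3]{J} one takes
$\alpha=2h^\vee\om/2\pi$, where $h^\vee$ is the dual Coxeter number. The
exponent in Theorem \ref{sqm}(c) is then $i(k+h^\vee)\int_{u_x}\om$, which
is the level shift of Chern-Simons theory.
\end{rem}

\end{document}
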